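\documentclass[twocolumn,notitlepage,aps,prb,10pt,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\xm}{x_{\max}}

\begin{document}

\title{Optimal Chebyshev representation of multi-point imaginary time response functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite temperature many-body calculations store correlation functions of one or
several imaginary times, and the size of these objects limits the temperatures
and energy scales that can be reached. In this paper, we determine the leading
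term of the smallest possible size for every $n$-point function, and we attain
it with a Chebyshev expansion in explicit variables. For a dimensionless energy
scale $\Lambda$ and a maximum error $\epsilon$, the number of coefficients is
asymptotically $n(r/2)^{n-1}$, where $r=(4/\pi^2)\ln\Lambda\ln(1/\epsilon)$ is
the one-particle size. A two-particle Green's function thus takes $r^3/2$
coefficients, compared with $12r^3$ in the overcomplete intermediate
representation and $2r^3$ after truncation of its total index. We prove that no
continuous encoding, linear or nonlinear, is asymptotically smaller, and we find
the minimal number of bits for arbitrary encodings. In the mean square norm, a
single basis serves all Hamiltonians and temperatures without an energy cutoff,
and we obtain its optimal size as well. All error bounds are independent of the
number of orbitals.
\end{abstract}

\maketitle

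\section{Introduction}
In the Matsubara formalism, the thermal equilibrium of an interacting system is
described by time ordered correlation functions in imaginary
time.\cite{AGD75} Self-consistent perturbation theories work with two-point
functions. Susceptibilities, Bethe-Salpeter equations, and the diagrammatic
extensions of dynamical mean field theory also need three- and four-point
functions.\cite{Rohringer18} The difficulty of storing any of them is governed
by $\Lambda=\beta\omega_{\max}$, the product of the inverse temperature and the
largest relevant energy, and by the tolerance $\epsilon$.

For two-point functions, uniform grids were succeeded by power
meshes\cite{Ku02} and Legendre series.\cite{Boehnke11} Gull
\emph{et al.}\cite{Gull18} then developed a Chebyshev representation, with
nodes known in closed form and coefficients given by cosine transforms. Its
size grows roughly as $\sqrt\Lambda$, and the slow convergence caused by core
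states was left as an open problem. The intermediate
representation\cite{Shinaoka17,Li20} (IR) and the discrete Lehmann
representation\cite{Kaye22} (DLR) reduce the size to
$r=O(\ln\Lambda\ln\epsilon^{-1})$ by factorizing the Lehmann kernel
numerically. Misawa\cite{Misawa26} recently derived the low temperature law
$r\simeq(2/\pi^2)\operatorname{arcosh}(\epsilon^{-2})\ln\Lambda$ for the IR.

For $n$-point functions, polynomials on the time ordered
simplex\cite{Kim22} and quantics tensor trains\cite{Shinaoka23} have been used.
The most compact universal bases come from the overcomplete
IR,\cite{Shinaoka18,Wallerberger21} which is a sum of $n!/2$ tensor products
with $r^{n-1}$ elements each. Dirnb\"ock \emph{et al.}\cite{Dirnbock24}
extended it to all $n$ and noted that the decay of the singular values leaves
$O(nr^{n-1})$ coefficients to be stored. Kiese \emph{et al.}\cite{Kiese24}
built a three-point DLR with $3r^2+r$ terms. They found these terms to be
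linearly dependent to working precision, and pruned the sampling grid
numerically. To our knowledge, the number of degrees of freedom that is really
needed has not been determined for any $n\ge3$.

We ask three things of a representation. First, its size should match a lower
bound. Second, its basis functions and nodes should be explicit. Third, its
error should be controlled by quantities that do not grow with the system. The
last point is a real restriction for $n\geq3$. Error bounds derived from the
Lehmann representation are proportional to the total modulus of the spectral
weights, which can then grow as a power of the Hilbert space dimension.

In this paper, we construct a Chebyshev representation with these three
properties, for all $n$ and all $L^p$ norms. For $n=2$ it replaces the growth
$\sqrt\Lambda$ of Ref.~\onlinecite{Gull18} by the optimal logarithmic law. The
constants we find for $n=2$ are the ones expected from
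Ref.~\onlinecite{Misawa26} and from approximation theory in one
variable,\cite{Burchard85} and our main contribution is the case $n\ge3$. Sharp
asymptotics in several variables are known for analytic functions on a fixed
compact subset of their domain.\cite{Bandtlow22} They do not apply here, since
the physical times approach the boundary of the domain as $\Lambda$ grows, and
reach it when there is no cutoff.

Section~\ref{sec:method} defines the expansion and bounds its error.
Section~\ref{sec:results} states the optimality theorem and compares it with
earlier representations. Section~\ref{sec:conclusions} concludes, and the
appendices contain the proofs.

\section{Method}\label{sec:method}

\subsection{Response functions and energy scale}\label{sec:class}
We measure time in units of $\beta$ and energy in units of $1/\beta$. Let $H$
be a Hamiltonian on a Hilbert space of any finite dimension, with the chemical
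potential included, and let $Z=\Tr e^{-H}$. For $n\ge2$ operators with
$\|A_j\|\le1$, we put $d=n-1$ and consider
\begin{equation}
G(\tau_1,\dots,\tau_d)=\langle \mathcal{T}A_1(\tau_1)\cdots A_d(\tau_d)A_n(0)\rangle
\end{equation}
on $[0,1]^d$, where $A(\tau)=e^{\tau H}Ae^{-\tau H}$. The cube splits into $d!$
sectors $\tau_{P(1)}>\dots>\tau_{P(d)}$, labeled by permutations $P$. In the
sector $P$ we write $B_j=A_{P(j)}$ and $B_n=A_n$. The time differences
$s_1=1-\tau_{P(1)}$, $s_j=\tau_{P(j-1)}-\tau_{P(j)}$, and $s_n=\tau_{P(d)}$ are
nonnegative and sum to one. Up to a sign fixed by the statistics, $G$ equals
\begin{equation}\label{eq:F}
F(s)=Z^{-1}\Tr\left[e^{-s_1H}B_1\cdots e^{-s_nH}B_n\right].
\end{equation}
Values at equal times are understood as limits from within a sector.

We say that $G$ has energy scale $\Lambda\in[1,\infty]$ if
\begin{equation}\label{eq:cutoff}
\|e^{zH}A_je^{-zH}\|\le e\qquad(-1/\Lambda\le z\le1/\Lambda)
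\end{equation}
for all $j$. This covers three situations.

(i) Each $A_j$ connects only eigenstates whose energies differ by at most
$\Lambda$, as is assumed for the IR and DLR. Then $e^{zH}A_je^{-zH}$ has
exponential type at most $\Lambda$ and norm at most one for imaginary $z$. The
Phragm\'en-Lindel\"of theorem bounds its norm by $e^{\Lambda|\re z|}$.

(ii) $H$ is a sum of even terms, each acting on at most $k$ orbitals, and the
norms of the terms touching any one orbital sum to at most $J$. If $A_j$ acts
on at most $k$ orbitals, its $m$-fold commutator with $H$ has norm at most
$(2kJ)^mm!$. Summing the commutator series gives Eq.~\eqref{eq:cutoff} for
$\Lambda\ge4kJ$, whatever the size of the system.

(iii) For $\Lambda=\infty$ the condition is empty, and $H$ is arbitrary.

We denote by $\cG(\Lambda)$ the set of all real-valued functions $G$ with
energy scale $\Lambda$. The expansion below applies equally to complex $G$,
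with complex coefficients. Errors are measured in the norm $\|\cdot\|_p$ of
$L^p([0,1]^d)$, $1\le p\le\infty$. We exclude the case $p=\Lambda=\infty$.

No bound on spectral weights is assumed. To see why this matters, take three
operators that are normalized Hadamard matrices of order $D$ in the eigenbasis
of $H$. They have norm one, but the moduli of the terms in the Lehmann sum add
up to $\sqrt D$.

\subsection{Chebyshev expansion}
The expansion uses three changes of variables.

First, we divide each sector into $n$ patches, according to which difference
$s_i$ is the largest. This gives $n!$ patches. The $d$ ratios $t_j=s_j/s_i$,
$j\ne i$, map a patch onto $[0,1]^d$, with inverse
\begin{equation}\label{eq:patch}
s_i=1/S,\qquad s_j=t_j/S,\qquad S=1+\sum_{j\ne i}t_j .
\end{equation}
The same splitting is used for Feynman parameter integrals.\cite{Binoth00}

Second, we pass to a nearly logarithmic variable, using a map from the theory
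of sinc methods.\cite{Stenger93} Choose an angle $0<\theta<\pi/2$ and put
\begin{equation}
\delta=\frac1{2n\Lambda},\qquad a=\frac{\cot\theta}{2d\theta},\qquad
\kappa=a\sinh\frac{1+\delta}{a}.
\end{equation}
Each ratio $t_j$ is written as $t(x_j)$, where
\begin{equation}\label{eq:tx}
t(x)=a\arsinh(\kappa e^{-x}/a)-\delta .
\end{equation}
This function decreases from $t(0)=1$ to $t(\xm)=0$, with
$\xm=\ln[\kappa/(a\sinh(\delta/a))]$. For $\Lambda=\infty$ we have
$\xm=\infty$.

Third, we cut $[0,\xm]$ into intervals of length $h$, where $\xm/h$ is an
integer or infinite. A patch is then a union of panels, labeled by vectors $b$
of $d$ integers with $0\le b_j<\xm/h$. On a panel we apply the map of Kosloff
and Tal-Ezer,\cite{Kosloff93}
\begin{equation}\label{eq:xxi}
x_j=\left(b_j+\tfrac12\right)h+\frac h2\,\frac{\arcsin(\alpha\xi_j)}{\arcsin\alpha},
\quad \xi_j\in[-1,1],
\end{equation}
with $\alpha=1/\cosh\sigma$ and
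\begin{equation}
\sigma=\frac{\pi\theta}{h+2\theta}.
\end{equation}
This map recovers the factor $\pi/2$ in resolution that plain polynomials lose
for functions analytic in a strip.\cite{Hale08}

On each panel, $G$ has a Chebyshev series
\begin{equation}\label{eq:series}
G=\sum_{m}g_{bm}\prod_{j\ne i}T_{m_j}(\xi_j),
\end{equation}
where we suppress the patch label. With $|m|=\sum_jm_j$, we define $G_\lambda$
by keeping the terms for which
\begin{equation}\label{eq:trunc}
\lambda_{bm}\equiv\sigma|m|+h|b|/p\le\lambda .
\end{equation}
Panel $b$ thus carries a polynomial of total degree
$M_b=\lfloor(\lambda-h|b|/p)/\sigma\rfloor$, or zero if this number is
negative. For finite $p$ the degree falls linearly toward short times, as in
$hp$ finite elements.\cite{Gui86}

The number of retained terms is expressed through
\begin{equation}\label{eq:V}
V(\ell,\lambda)=\int_{[0,\ell]^d}\big(\lambda-|x|/p\big)_+^d\,d^dx ,
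\end{equation}
where $|x|=\sum_jx_j$ and $u_+=\max(u,0)$.

\begin{theorem}\label{thm:error}
For every $G\in\cG(\Lambda)$, the coefficients satisfy
$|g_{bm}|\le2^de^ne^{-\sigma|m|}$. For $\lambda\ge1$,
\begin{align}
\|G-G_\lambda\|_p&\le\Gamma e^{-\lambda},\label{eq:error}\\
\Gamma&=n!\,2^de^{n+1}\big[\kappa^{1/p}Q\,(1+\lambda/\sigma)\big]^d,\nonumber
\end{align}
where $Q=\min(\xm/h,\,1+p\lambda/h)$. For $\lambda\ge0$, the total number of
retained coefficients is
\begin{equation}\label{eq:count}
N(\lambda)\le\frac{n}{(\sigma h)^d}\,V(\xm,\lambda+d\sigma+dh/p).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:upper}. Neither bound involves the dimension
of the Hilbert space.

\subsection{Sampling}\label{sec:sampling}
In practice the coefficients are obtained from values of $G$. Suppose that on
each panel we apply a linear projection onto the polynomials of total degree
$M_b$, with operator norm at most $\Omega$ in the maximum norm. The error on
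the panel is then at most $(1+\Omega)\sum_{|m|>M_b}|g_{bm}|$. The proof of
Eq.~\eqref{eq:error} estimates exactly these sums, so that equation remains
valid with $\Gamma$ replaced by $(1+\Omega)\Gamma$.

One such projection is a $d$-dimensional cosine transform on $(M_b+1)^d$
Chebyshev nodes, followed by truncation to $|m|\le M_b$. Each discrete
coefficient is at most $2^d$ times the largest sample, so we may take
$\Omega=2^d(1+\lambda/\sigma)^d$. At large degree this uses $d!$ times as many
samples as there are coefficients.

A second projection uses exactly one sample per coefficient. For
$k=\sum_lk_l2^l$ with $k_l\in\{0,1\}$, form the numbers
$\cos(\pi\sum_lk_l2^{-l})$ in the order $k=0,1,2,\dots$, and omit repetitions.
Call the resulting sequence $\xi^{(0)},\xi^{(1)},\dots$. Let $I_k$ be
interpolation at its first $k+1$ points, with $I_{-1}=0$. Calvi and
Phung\cite{Calvi12} proved that the norm of $I_k$ on $C[-1,1]$ is bounded by a
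fixed polynomial in $k$. The sparse grid operator\cite{Chkifa14}
\begin{equation}
\sum_{|m|\le M_b}\ \bigotimes_j\,(I_{m_j}-I_{m_j-1})
\end{equation}
uses only the points $(\xi^{(m_j)})_j$ with $|m|\le M_b$. It reproduces every
monomial of total degree at most $M_b$, because $I_m-I_{m-1}$ annihilates
$\xi^k$ for $m>k$. It has at most $(M_b+1)^d$ terms, so $\Omega$ is again
bounded by a fixed polynomial in $1+\lambda/\sigma$.

\subsection{Fourier transforms and convolutions}
The Matsubara transform of $G_\lambda$ is a linear combination of the
transforms of the basis functions, which do not depend on the system. Its error
is bounded by $\|G-G_\lambda\|_1$ at all frequencies simultaneously. By
Parseval's identity, the sum of the squared errors over all frequencies is
$\|G-G_\lambda\|_2^2$. Finite $p$ therefore suffices to control frequency data.

The convolutions in Dyson and Bethe-Salpeter equations are products of integral
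kernels in one and two time variables, respectively. For such products the
Cauchy-Schwarz inequality gives $\|G\circ G'\|_2\le\|G\|_2\|G'\|_2$. Since
$|G|,|G'|\le1$ by H\"older's inequality for traces, errors $\epsilon$ in the
two factors cause an error of at most $2\epsilon+\epsilon^2$ in the product.

\section{Results}\label{sec:results}
We compare the expansion with all other ways of storing $G$. An encoding of
size $N$ is a map from $\cG(\Lambda)$ to $\mathbb R^N$ that is continuous in
the maximum norm, together with an arbitrary decoding map. Let
$N_p(\epsilon,\Lambda)$ be the least size for which every $G$ is recovered with
$L^p$ error at most $\epsilon$. This includes basis expansions and sampling
schemes. It also includes pole fits or tensor networks whose parameters depend
continuously on $G$.

To remove the continuity requirement, we also count bits. Let
$\mathcal I_p(\epsilon,\Lambda)$ be the binary logarithm of the least number of
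$L^p$ balls of radius $\epsilon$ that cover $\cG(\Lambda)$. We write
\begin{equation}
\ell=\ln\Lambda,\qquad L=\ln(1/\epsilon),\qquad X=\min(\ell,pL),
\end{equation}
and use $\simeq$ when the ratio of two sides tends to one.

\begin{theorem}\label{thm:main}
Fix $n\ge2$ and $1\le p\le\infty$. Let $\epsilon\to0$, and let $\Lambda$ depend
on $\epsilon$ in such a way that $\ln L=o(X)$ and $\ln X=o(L)$. Then
\begin{align}
N_p&\simeq n\Big(\frac2{\pi^2}\Big)^{d}\int_{[0,\ell]^d}\Big(L-\frac{|x|}p\Big)_+^{d}d^dx,\label{eq:main}\\
\mathcal I_p&\simeq\frac1{\ln2}\Big(\frac2{\pi^2}\Big)^{d}\int_{[0,\ell]^d}\Big(L-\frac{|x|}p\Big)_+^{n}d^dx.\label{eq:bits}
\end{align}
The size \eqref{eq:main} is attained by the expansion \eqref{eq:series}, with
exact coefficients or with one sample per coefficient. It is also a lower bound
for the dimension of any linear space that approximates $\cG(\Lambda)$ within
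$\epsilon$.

For even $n$, all of this remains true on the following subclass: the $A_j$ are
$n/2$ fermionic creation and $n/2$ annihilation operators of distinct orbitals,
and $H$ conserves the particle number.
\end{theorem}

The upper bounds are proved in Appendix~\ref{app:upper}, and the lower bounds
in Appendix~\ref{app:lower}. The growth conditions say only that neither $X$
nor $L$ is exponentially large in the other. They hold for
$\epsilon=\Lambda^{-c}$ with any $c>0$. For finite $p$, they also hold for
$\Lambda=\infty$.

\begin{corollary}\label{cor:max}
In the maximum norm,
\begin{equation}
N_\infty\simeq n\left(\frac r2\right)^{n-1},\qquad
r=\frac4{\pi^2}\ln\Lambda\,\ln\frac1\epsilon ,
\end{equation}
and $\mathcal I_\infty\simeq(N_\infty/n)\log_2(1/\epsilon)$.
\end{corollary}
\begin{proof}
For $p=\infty$ the integrands in Theorem~\ref{thm:main} are constant.
\end{proof}

\begin{corollary}\label{cor:free}
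Let $p<\infty$ and $\Lambda\ge\epsilon^{-p}$, including $\Lambda=\infty$. Then
\begin{equation}
N_p\simeq\frac{n\,(n-1)!}{(2n-2)!}\,r^{n-1},\qquad
r=\frac{2p}{\pi^2}\ln^2\frac1\epsilon .
\end{equation}
\end{corollary}
\begin{proof}
For $\ell\ge pL$, Eq.~\eqref{eq:V} is a Dirichlet integral with value
$V(\ell,L)=p^dL^{2d}\,d!/(2d)!$.
\end{proof}

In both corollaries, $r$ is the optimal size for $n=2$ in the norm considered.
Corollary~\ref{cor:free} bears on the core state problem of
Ref.~\onlinecite{Gull18}. In any norm with $p<\infty$, one basis treats
arbitrarily deep levels at all temperatures, and no separate model for them is
needed. In the maximum norm their cost is logarithmic in their energy, and
Corollary~\ref{cor:max} shows that this cost is unavoidable for a basis that
serves the whole class.

\begin{table}[tb]
\begin{ruledtabular}
\begin{tabular}{lccc}
Representation & $n=3$ & $n=4$ & general\\ \hline
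Overcomplete & $3r^2$ & $12r^3$ & $n!\,r^{d}/2$\\
Overcomplete, truncated & $3r^2/2$ & $2r^3$ & $n\,r^{d}/2$\\ \hline
Optimal, $p=\infty$ & $3r^2/4$ & $r^3/2$ & $n\,r^d/2^d$\\
Optimal, no cutoff & $r^2/4$ & $r^3/30$ & $n\,d!\,r^d/(2d)!$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:sizes}Leading number of coefficients for an $n$-point
function, with $d=n-1$. The first row refers to
Refs.~\onlinecite{Wallerberger21,Dirnbock24,Kiese24}, and the second is
explained in the text. The last two rows are Corollaries~\ref{cor:max} and
\ref{cor:free}, and are both upper and lower bounds. In the last row, $r$ is
the one-particle size of Corollary~\ref{cor:free}.}
\end{table}

Table~\ref{tab:sizes} compares these sizes with those of the overcomplete
bases. Its second row is our evaluation of the reduction noted in
Ref.~\onlinecite{Dirnbock24}. If the singular values decay geometrically, a
threshold on their product keeps about $r^d/d!$ elements in each of the $n!/2$
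tensor products. The optimal size in the maximum norm is smaller than this by a
further factor $2^{n-2}$. The reason is that, within a patch, each short time
difference needs only decaying exponentials, which are half of a one-particle
basis. Each of the $n!$ patches therefore takes $(r/2)^d/d!$ coefficients. The
lower bound shows that no redundancy is left at leading order. It applies also
to numerical pruning, such as that of Ref.~\onlinecite{Kiese24}.

These statements have limits. Theorem~\ref{thm:error} holds for all parameters,
but the optimality is asymptotic and the corrections in our construction decay
slowly. We report no numerical calculations, and we do not claim that the
expansion is smaller than a numerically optimized basis at moderate $\Lambda$
and $\epsilon$. The lower bounds concern the worst case, and the Hamiltonians
that realize them are not restricted to two-body interactions. A particular
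system may be more compressible.

\section{Conclusions}\label{sec:conclusions}
In conclusion, we have found the asymptotically minimal number of coefficients,
samples, and bits for imaginary time $n$-point functions, in every $L^p$ norm.
The minimum is attained by Chebyshev series of fixed total degree on explicitly
mapped panels. The error bound depends on operator norms and a local energy
scale only, and for finite $p$ even the energy scale can be dropped. Optimal
sampling directly in Matsubara frequency, amputated vertex functions, and fast
Bethe-Salpeter solvers in this basis remain to be studied.

\appendix

\section{Convergence of the expansion}\label{app:upper}

\subsection{Analytic continuation in the time differences}
The function $F$ of Eq.~\eqref{eq:F} is entire, since the Hilbert space is
finite-dimensional. What we need is a bound on it. For $\Lambda=\infty$, the
following lemma is the multiple time analyticity of thermal states, due to
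Araki.\cite{Araki68}

\begin{lemma}\label{lem:tube}
If $s\in\mathbb C^n$, $\sum_js_j=1$, and $\re s_j\ge-2\delta$ for all $j$, then
$|F(s)|\le e^n$.
\end{lemma}
\begin{proof}
The numbers $y_j=(\re s_j+2\delta)/(1+2n\delta)$ are nonnegative and sum to
one. Put $z_j=\sum_{k\le j}(y_k-s_k)$, so that $z_0=z_n=0$ and
\begin{equation*}
\re z_j=2j\delta-2n\delta\sum_{k\le j}y_k,\qquad|\re z_j|\le2n\delta=\frac1\Lambda .
\end{equation*}
Inserting $e^{-s_jH}=e^{-z_{j-1}H}e^{-y_jH}e^{z_jH}$ in Eq.~\eqref{eq:F} gives
\begin{equation*}
F(s)=Z^{-1}\Tr\prod_{j=1}^n\Big[e^{-y_jH}\,e^{z_jH}B_je^{-z_jH}\Big].
\end{equation*}
The imaginary part of $z_j$ acts by unitary conjugation, so
$\|e^{z_jH}B_je^{-z_jH}\|\le e$ by Eq.~\eqref{eq:cutoff}. The Schatten norm of
$e^{-y_jH}$ with exponent $1/y_j$ is $Z^{y_j}$. H\"older's inequality for
traces therefore gives $|F|\le Z^{-1}e^n\prod_jZ^{y_j}=e^n$.
\end{proof}

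\subsection{Properties of the maps}
Let $\mathcal E$ be the interior of the ellipse with foci $\pm1$ and semiaxes
$\cosh\sigma$ and $\sinh\sigma$.

\begin{lemma}\label{lem:ellipse}
On every panel, $G$ extends to an analytic function of $\xi\in\mathcal E^d$
with modulus at most $e^n$.
\end{lemma}
\begin{proof}
We follow the three maps in reverse order.

For $\xi_j\in\mathcal E$ we have $|\re(\alpha\xi_j)|<1$, so
$\arcsin(\alpha\xi_j)$ is analytic. Also $\alpha\xi_j\in\mathcal E$, which
implies $|\im\arcsin(\alpha\xi_j)|<\sigma$. Moreover,
\begin{equation*}
\arcsin\alpha=\frac\pi2-\arctan(\sinh\sigma)\ge\frac\pi2-\sigma=\frac{h\sigma}{2\theta}.
\end{equation*}
Equation~\eqref{eq:xxi} thus gives $|\im x_j|<\theta$.

Hence $\zeta=\kappa e^{-x_j}/a$ lies in the sector $|\arg\zeta|<\theta$. There
$\arsinh\zeta=u+iv$ is analytic, with $u>0$ and $|v|<\pi/2$. From
$\zeta=\sinh u\cos v+i\cosh u\sin v$ we obtain
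\begin{equation*}
\tan|\arg\zeta|=\frac{\tan|v|}{\tanh u}\ge\max\Big(\tan|v|,\frac{|v|}u\Big).
\end{equation*}
So $w_j=t_j+\delta=a(u+iv)$ satisfies $|\arg w_j|\le\theta$ and
$|\im w_j|\le a\theta$.

Finally, $S=1-d\delta+\sum_jw_j$ has $\re S\ge1/2$ and
$|\im S|\le da\theta=\frac12\cot\theta$. Therefore $|\arg S|\le\pi/2-\theta$
and $\re(w_j/S)\ge0$. By Eq.~\eqref{eq:patch}, $\re s_i>0$ and
\begin{equation*}
\re s_j=\re(w_j/S)-\delta\re(1/S)\ge-2\delta\quad(j\ne i).
\end{equation*}
Lemma~\ref{lem:tube} now applies.
\end{proof}

\subsection{Truncation error and number of coefficients}
\begin{proof}[Proof of Theorem~\ref{thm:error}]
If a function is analytic in $\mathcal E$ and bounded there by $C$, its $m$th
Chebyshev coefficient is at most $2Ce^{-\sigma m}$ in
modulus.\cite{Trefethen13} Applying this in each variable and using
Lemma~\ref{lem:ellipse} gives the bound on $g_{bm}$.

Any $d$ of the $s_j$ are coordinates on a sector with unit Jacobian. The
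Jacobian of Eq.~\eqref{eq:patch} is $S^{-n}\le1$, and
$|t'(x)|\le\kappa e^{-x}$. Panel $b$ therefore has volume at most
$\kappa^de^{-h|b|}$. Since $|T_m|\le1$, the triangle inequality gives
\begin{equation*}
\|G-G_\lambda\|_p\le n!\,2^de^n\kappa^{d/p}\sum_{\lambda_{bm}>\lambda}e^{-\lambda_{bm}} .
\end{equation*}
For $\lambda_{bm}>\lambda\ge1$ we have
$e^{-\lambda_{bm}}\le e^{1-\lambda}e^{-\lambda_{bm}/\lambda}$. The sum of
$e^{-\lambda_{bm}/\lambda}$ over all $b$ and $m$ is a product of geometric
sums. By $(1-e^{-y})^{-1}\le1+1/y$, it is at most $[Q(1+\lambda/\sigma)]^d$.
This proves Eq.~\eqref{eq:error}.

To count the retained terms, attach to $(b,m)$ the cell
$x\in hb+[0,h)^d$, $y\in\sigma m+[0,\sigma)^d$. These cells are disjoint and
have volume $(\sigma h)^d$. They lie in the set of $x\in[0,\xm]^d$ and
$y\in[0,\infty)^d$ with $|y|+|x|/p\le\lambda+d\sigma+dh/p$. This set has volume
$V(\xm,\lambda+d\sigma+dh/p)/d!$. Multiplying by the number $n!$ of patches
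gives Eq.~\eqref{eq:count}.
\end{proof}

\subsection{Upper bounds in Theorem~\ref{thm:main}}\label{app:asym}
From now on we work in the limit of Theorem~\ref{thm:main}, and constants may
depend on $n$ and $p$. Both $X$ and $L$ tend to infinity, and every fixed power
of $XL$ is $e^{o(L)}$. Put
\begin{equation}
\cN(\lambda)=n(2/\pi^2)^d\,V(\ell,\lambda).
\end{equation}
The right-hand sides of Eqs.~\eqref{eq:main} and \eqref{eq:bits} are $\cN(L)$
and $(\ln2)^{-1}\int_0^L\cN(\lambda)\,d\lambda$.

Rescaling Eq.~\eqref{eq:V} gives
\begin{equation*}
V(\ell,\lambda)=(XL)^d\int_{[0,\ell/X]^d}\Big(\frac\lambda L-\frac X{pL}|x|\Big)_+^dd^dx .
\end{equation*}
Here $\ell/X\ge1$ and $X/(pL)\le1$, and at least one of these is an equality.
For bounded $\lambda/L$, the integral thus runs effectively over a bounded set.
Two facts follow. First, $\cN(L)$ is of exact order $(XL)^d$, and
$\int_0^L\cN$ is of exact order $L(XL)^d$. Second, changing $\ell$ by $o(X)$
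and $\lambda$ by $o(L)$ changes $V$ by $o((XL)^d)$, uniformly for
$0\le\lambda\le2L$.

Choose $\theta=\pi/2-X^{-1/2}$. Then $1/a=O(\sqrt X)$ and
$0\le\ln\kappa=O(\sqrt X)$. Since $\sinh(y)/y$ is increasing and at least one,
\begin{equation*}
\ell\le\xm\le\ell+\ln(2n\kappa).
\end{equation*}
We may therefore choose an admissible $h$ between $\sqrt X$ and $2\sqrt X$.
Then $\sigma h\to\pi^2/2$, $\sigma\to0$, and $h/p=o(L)$.
Equation~\eqref{eq:count} becomes
\begin{equation}\label{eq:Nup}
N(\lambda)\le\cN(\lambda)+o((XL)^d),\qquad0\le\lambda\le2L .
\end{equation}
In this range $Q=O(\sqrt X)$, $1/\sigma=O(\sqrt X)$, and
$\kappa^{1/p}=e^{o(L)}$. Hence $\Gamma=e^{o(L)}$, and the same holds for the
norms $\Omega$ of Sec.~\ref{sec:sampling}. Some $\lambda=L+o(L)$ thus gives an
error of at most $\epsilon$, with $N(\lambda)\le(1+o(1))\cN(L)$ coefficients or
samples. This is the upper bound in Eq.~\eqref{eq:main}.

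To count bits, round each retained $g_{bm}$ to a multiple of
$e^{h|b|/p-\lambda}$. By the bound on the panel volumes, this adds an error of
at most $N(\lambda)\kappa^{d/p}e^{-\lambda}$. The total error is still at most
$\epsilon$ for some $\lambda=L+o(L)$. Each rounded coefficient takes
$O(e^{\lambda-\lambda_{bm}})$ values. The natural logarithm of the number of
rounded expansions is therefore at most
\begin{equation*}
\sum_{\text{retained}}\big[\lambda-\lambda_{bm}+O(1)\big]
=\int_0^\lambda N(\lambda')\,d\lambda'+O(N(\lambda)).
\end{equation*}
With Eq.~\eqref{eq:Nup}, this is the upper bound in Eq.~\eqref{eq:bits}.

\section{Lower bounds}\label{app:lower}
We construct many response functions that can be told apart by bounded linear
functionals. In this appendix, $\cG$ stands for either $\cG(\Lambda)$ or the
fermionic subclass of Theorem~\ref{thm:main}. We fix the reference energy
$E_*=2nL$, which is smaller than $\Lambda$ for small $\epsilon$, and write
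\begin{equation}
f_E(s)=e^{-Es}-e^{-E_*s}.
\end{equation}
For $s\ge0$ we have $|f_0(s)|\le1$, and $|f_E(s)|\le e^{-E_*s}$ if $E\ge E_*$.

\subsection{Hamiltonians with a prescribed response}

\begin{lemma}\label{lem:convex}
The set $\cG$ is convex and symmetric under $G\to-G$.
\end{lemma}
\begin{proof}
Given finitely many systems and positive weights that sum to one, take the
direct sum of the systems. Shift each Hamiltonian by a constant so that its
partition function equals its weight. The response function of the sum is the
convex combination, and Eq.~\eqref{eq:cutoff} holds block by block. Replacing
$A_1$ by $-A_1$ changes the sign.

In the fermionic subclass, we label the blocks by the conserved occupations of
additional orbitals, repeating a block with divided weight to use up all
configurations. The sign is changed by conjugating $H$ with the parity operator
of the orbital on which $A_1$ acts.
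\end{proof}

\begin{lemma}\label{lem:realize}
Fix a sector $P$ and finite energies $E_1,\dots,E_n\in[0,\Lambda]$. Let $U$
equal $\prod_{j=1}^nf_{E_j}(s_j)$ in this sector, and zero in all others. Then
$16^{-n}U\in\cG$.
\end{lemma}
\begin{proof}
Let $B_1,\dots,B_n$ be the operators in the order of the sector $P$, with
indices taken modulo $n$. We first find real orthonormal states $\chi_j$, in a
space of dimension at most $4^n$, such that
\begin{equation}\label{eq:cycle}
\langle\chi_j|B_k|\chi_l\rangle=\gamma_j\,\delta_{jk}\,\delta_{l,j+1},\qquad|\gamma_j|\ge\tfrac12 .
\end{equation}
For general operators, we simply take $B_j=|\chi_j\rangle\langle\chi_{j+1}|$ on
$\mathbb C^n$.

For fermions, we use the $n$ given orbitals and $n$ auxiliary ones. Choose
integers $\nu_j$ with minimum zero, such that $\nu_j-\nu_{j+1}$ is $1$ if $B_j$
creates a particle and $-1$ if it annihilates one. Then $0\le\nu_j\le n/2$. For
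each $j$, choose occupation states $u_j$ and $v_{j+1}$ of the given orbitals,
with $\nu_j$ and $\nu_{j+1}$ particles, such that
$B_j|v_{j+1}\rangle=\pm|u_j\rangle$. They differ only in the orbital of $B_j$.
Put
\begin{equation*}
|\chi_j\rangle=\big(|u_j;j\rangle+|v_j;j-1\rangle\big)/\sqrt2 ,
\end{equation*}
where the second label names the single occupied auxiliary orbital. These
states have definite particle number. They are orthonormal because $u_j$ is
orthogonal to $v_{j+1}$. Since $B_k$ preserves the auxiliary label and changes
the particle number, only $\langle u_j|B_k|v_{j+1}\rangle$ and
$\langle v_{j+1}|B_k|u_j\rangle$ can contribute to its matrix elements. The
first is $\pm\delta_{jk}$. The second vanishes for $k\ne j$ because the orbitals
are distinct, and for $k=j$ because $B_j^2=0$. This proves
Eq.~\eqref{eq:cycle}.

For $I\subseteq\{1,\dots,n\}$, define
\begin{equation*}
H_I=E_*+\sum_{j\in I}(E_j-E_*)|\chi_j\rangle\langle\chi_j| .
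\end{equation*}
This Hamiltonian is real, and it conserves the particle number in the fermionic
case. Its spectrum lies in $[0,\Lambda]$, so its response function $G_I$
belongs to $\cG$, and $Z_I\le4^n$. Insert
\begin{equation*}
e^{-sH_I}=e^{-sE_*}+\sum_{j\in I}f_{E_j}(s)|\chi_j\rangle\langle\chi_j|
\end{equation*}
in each of the $n$ slots of Eq.~\eqref{eq:F}, and form
$\sum_I(-1)^{n-|I|}Z_IG_I$. By inclusion and exclusion, a term survives only if
it contains all $n$ projectors, and hence one in each slot.

Consider such a term in any sector. The last operator is $B_n$ in every sector,
so Eq.~\eqref{eq:cycle} forces slot $n$ to contain $\chi_n$. It then forces
slot $j$ to contain $\chi_j$, followed by $B_j$, for every $j$. Only one term
survives, and it belongs to the sector $P$. Therefore
\begin{equation*}
\sum_I(-1)^{n-|I|}Z_IG_I=\pm\gamma_1\cdots\gamma_n\,U .
\end{equation*}
So $U$ is a linear combination of elements of $\cG$, with coefficients whose
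moduli sum to at most $2^n\cdot4^n\cdot2^n$. Lemma~\ref{lem:convex} finishes
the proof.
\end{proof}

\subsection{Dual functions for graded energies}
Put $\ell'=\ell-\ln E_*$, which differs from $\ell$ by $o(X)$, and
\begin{equation}
\varrho_\lambda(x)=\frac2{\pi^2}\Big(\lambda-\frac xp\Big)_+,\qquad
\mu(\lambda)=\int_0^{\ell'}\varrho_\lambda(x)\,dx .
\end{equation}
For each level $k=1,\dots,\lceil L\rceil$, let $m_k=\lfloor\mu(k)\rfloor$.
Choose nodes
\begin{equation*}
0=x_0<x_1<\dots<x_{m_k}\le\min(\ell',pk)
\end{equation*}
such that $\varrho_k$ has integral one between consecutive nodes. The energies
$E_{kj}=E_*e^{x_j}$ lie in $[E_*,\Lambda]$, and $E_{k0}=E_*$. The largest
$m_k$, which we call $\bar m$, is $O(XL)$. Products over such graded nodes are
a classical tool of rational approximation.\cite{Newman64} Let $1/p+1/p'=1$.

\begin{lemma}\label{lem:dual}
For each $k$ and $1\le j\le m_k$ there is a real function $\phi_{kj}$ on
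$(0,\infty)$, with $\|\phi_{kj}\|_1\le1$ and $\|\phi_{kj}\|_{p'}\le1$, whose
Laplace transform has the following properties. It vanishes at $E_{kl}$ for
$0\le l\le m_k$, $l\ne j$. At $E_{kj}$ its modulus is at least
$e^{-k}/\Gamma_0$, where $\Gamma_0=O(\bar mE_*)$ does not depend on $k$ or $j$.
\end{lemma}
\begin{proof}
Write $E=E_{kj}$ and define
\begin{equation*}
\Theta(z)=\prod_{l\ne j}\frac{z-E_{kl}}{z+E_{kl}},\qquad
\Phi(z)=\frac{8E^2z}{(z+E)^3}\,\Theta(z).
\end{equation*}
The real rational function $\Phi$ has its poles in the left half plane and
decays as $z^{-2}$. It is thus the Laplace transform of a real function $\phi$,
and it has the required zeros.

We first bound $\Phi(E)=\Theta(E)$ from below. The function
$\psi(x)=\ln\coth(|x|/2)$ is positive and decreases with $|x|$. Its expansion
$\psi(x)=2\sum_{q\text{ odd}}e^{-q|x|}/q$ gives
\begin{equation*}
\int_{\mathbb R}\psi\,dx=\frac{\pi^2}2,\qquad
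\int_{\mathbb R}|x|\psi\,dx=\frac72\zeta(3)<\frac{\pi^2}2 .
\end{equation*}
For each $l\ne j$, compare $\psi(x_l-x_j)$ with the integral over the interval
between $x_l$ and its neighbor on the side of $x_j$. These intervals do not
overlap, and each has $\varrho_k$-mass one. Using also
$\varrho_k(x)\le\varrho_k(x_j)+2|x-x_j|/\pi^2$, we find
\begin{align}
-\ln|\Theta(E)|&=\sum_{l\ne j}\psi(x_l-x_j)
\le\int_{\mathbb R}\psi(x-x_j)\varrho_k(x)\,dx\nonumber\\
&\le k-x_j/p+1 .\label{eq:blaschke}
\end{align}

Next we bound the norms of $\phi$. On the imaginary axis $|\Theta|=1$, and
\begin{equation*}
|\Theta'(iy)|\le\sum_{l\ne j}\frac{2E_{kl}}{y^2+E_{kl}^2}\le\frac{\bar m}{|y|}.
\end{equation*}
Consequently,
\begin{equation*}
|\Phi(iy)|=\frac{8E^2|y|}{(y^2+E^2)^{3/2}},\quad
|\Phi'(iy)|\le\frac{8(\bar m+2)E^2}{(y^2+E^2)^{3/2}} .
\end{equation*}
Fourier inversion gives $\|\phi\|_\infty\le8E/\pi$. Plancherel's theorem gives
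$\|\phi\|_2^2=O(E)$ and $\|s\phi\|_2^2=O(\bar m^2/E)$. By the Cauchy-Schwarz
inequality,
\begin{equation*}
\|\phi\|_1^2\le\frac\pi{2E}\int_0^\infty(1+E^2s^2)\phi^2\,ds=O(\bar m^2).
\end{equation*}
Hence, for an absolute constant $C$, we have $\|\phi\|_1\le C\bar m$ and
\begin{equation*}
\|\phi\|_{p'}\le\|\phi\|_1^{1/p'}\|\phi\|_\infty^{1/p}\le C\bar mE^{1/p}.
\end{equation*}

Put $\phi_{kj}=\phi/(C\bar mE^{1/p})$. Both norm bounds hold because $E\ge1$.
The factor $e^{x_j/p}$ in $E^{1/p}$ cancels the one from
Eq.~\eqref{eq:blaschke}. This proves the claim with $\Gamma_0=eC\bar mE_*$.
\end{proof}

\subsection{Counting singular values}
Let $\omega$ run over the pairs $(k,j)$ with $1\le j\le m_k$. There are
$D_0\le\lceil L\rceil\bar m$ of them. Define the matrix
\begin{equation}
M_{\omega\omega'}=\int_0^\infty\phi_\omega(s)f_{E_{\omega'}}(s)\,ds .
\end{equation}

\begin{lemma}\label{lem:tensor}
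Uniformly for $0\le\lambda\le L$, the tensor power $M^{\otimes d}$ has at least
$\cN(\lambda)/n!-o((XL)^d)$ singular values that are at least
$e^{-\lambda}(e\Gamma_0)^{-d}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dual}, the submatrix of level $k$ is diagonal, with $m_k$
entries of modulus at least $e^{-k}/\Gamma_0$. The singular values of a matrix
dominate those of a submatrix. Let $q$ be the inverse of the continuous,
strictly increasing function $\mu$. Taking $k=\lceil q(l)\rceil$, we see that
the $l$th largest singular value of $M$ is at least $e^{-q(l)}/(e\Gamma_0)$
whenever $q(l)\le L$.

The singular values of $M^{\otimes d}$ are products of those of $M$. It
therefore suffices to count the vectors of $d$ positive integers with
$\sum_jq(l_j)\le\lambda$. Rounding down shows that their number is at least the
volume of $\{v\in[1,\infty)^d:\sum_jq(v_j)\le\lambda\}$. If we allow
$v\in[0,\infty)^d$, this volume grows by at most
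$d\mu(\lambda)^{d-1}=o((XL)^d)$.

The image of Lebesgue measure on $[0,\infty)$ under $q$ has distribution
function $\mu$. So does the image of $(2/\pi^2)\,dx\,dy$ on
$[0,\ell']\times[0,\infty)$ under $(x,y)\mapsto y+x/p$. The enlarged volume is
therefore $(2/\pi^2)^dV(\ell',\lambda)/d!$. By Appendix~\ref{app:asym}, this is
$\cN(\lambda)/n!-o((XL)^d)$.
\end{proof}

\begin{lemma}\label{lem:embed}
There are an integer $D$, a number $0\le\eta=o(L)$, and linear maps
$\cU:\mathbb R^D\to L^p$ and $\cR:L^p\to\mathbb R^D$ with the following
properties. The map $\cU$ sends the Euclidean unit ball into $\cG$, and
$\|\cR f\|\le\|f\|_p$ in the Euclidean norm. Uniformly for $0\le\lambda\le L$,
the matrix $\cR\cU$ has at least $\cN(\lambda)-o((XL)^d)$ singular values that
are at least $e^{-\lambda-\eta}$.
\end{lemma}
\begin{proof}
Let an index $\iota$ consist of a sector $P$, a slot $i$, and a pair $\omega_j$
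for each $j\ne i$. There are $D=n!\,D_0^d$ such indices. Let $U_\iota$ be the
function of Lemma~\ref{lem:realize} for the sector $P$, with $E_i=0$ and
$E_j=E_{\omega_j}$ for $j\ne i$. In the same sector, define
\begin{equation*}
R_\iota f=\int_{[0,1/n]^d}f\prod_{j\ne i}\phi_{\omega_j}(s_j)\,ds_j .
\end{equation*}
On the domain of integration $s_i\ge1/n$, so this domain lies within the
sector. H\"older's inequality gives $|R_\iota f|\le\|f\|_p$.

We compare the matrix $R_\iota U_{\iota'}$ with the direct sum of $n!$ copies
of $M^{\otimes d}$. Note that $e^{-E_*/n}=e^{-2L}$, and recall that
$\|\phi_\omega\|_1\le1$. There are three cases.
\begin{itemize}
\item If the sectors differ, the entry is zero.
\item If the sectors agree and $i'\ne i$, then $U_{\iota'}$ contains a factor
$f_E(s_i)$ with $E\ge E_*$. The entry is at most $e^{-2L}$ in modulus.
\item If the sectors and slots agree, we replace $f_0(s_i)$ by one and extend
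each of the $d$ integrals to infinity. Each of these $n$ steps changes the
entry by at most $e^{-2L}$. The result is the entry of $M^{\otimes d}$.
\end{itemize}
The two matrices thus differ by at most $nDe^{-2L}$ in operator norm. Both $D$
and $\Gamma_0$ are $e^{o(L)}$, so this is eventually less than
$\frac12e^{-L}(e\Gamma_0)^{-d}$. By Weyl's inequality and
Lemma~\ref{lem:tensor}, the matrix $R_\iota U_{\iota'}$ has at least
$\cN(\lambda)-o((XL)^d)$ singular values that are at least
$\frac12e^{-\lambda}(e\Gamma_0)^{-d}$.

Finally, put
\begin{equation*}
\cU c=\frac1{16^n\sqrt D}\sum_\iota c_\iota U_\iota,\qquad
(\cR f)_\iota=\frac{R_\iota f}{\sqrt D}.
\end{equation*}
Lemmas~\ref{lem:convex} and \ref{lem:realize} show that $\cU$ maps the unit
ball into $\cG$. The claim follows with $e^\eta=2\cdot16^nD(e\Gamma_0)^d$.
\end{proof}

\subsection{Lower bounds in Theorem~\ref{thm:main}}
The remaining steps are the standard antipodal and volume
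arguments.\cite{DeVore89,Kolmogorov59} Let $\varsigma_1,\dots,\varsigma_K$ be
the singular values of $\cR\cU$ that exceed $\epsilon$, and let $W$ be the span
of their right singular vectors. Lemma~\ref{lem:embed} with $\lambda=L-\eta-1$
gives $K\ge(1-o(1))\cN(L)$. Every unit vector $c\in W$ satisfies $\cU c\in\cG$
and $\|\cU c\|_p\ge\|\cR\cU c\|>\epsilon$.

Consider an encoding of size $N<K$. Composed with $\cU$, it is a continuous map
from the unit sphere of $W$ to $\mathbb R^N$. By the Borsuk-Ulam theorem, there
is a unit vector $c\in W$ for which $\cU c$ and $-\cU c$ have the same code.
These two functions are more than $2\epsilon$ apart, so one of them is decoded
with an error greater than $\epsilon$. Hence $N_p\ge K$, which is the lower
bound in Eq.~\eqref{eq:main}.

Similarly, let $Y\subset L^p$ be a linear space of dimension less than $K$.
Choose a unit vector $c\in W$ such that $\cR\cU c$ is orthogonal to $\cR Y$.
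Then $\|\cU c-y\|_p\ge\|\cR\cU c\|>\epsilon$ for all $y\in Y$.

Last, consider a cover of $\cG$ by balls of radius $\epsilon$. Apply $\cR$ and
project orthogonally onto $\cR\cU W$. This gives a cover, by Euclidean balls of
radius $\epsilon$, of a $K$-dimensional ellipsoid with semiaxes $\varsigma_k$.
Comparing volumes and using Lemma~\ref{lem:embed}, we obtain
\begin{align*}
\mathcal I_p\ln2&\ge\sum_{k=1}^K\ln\frac{\varsigma_k}\epsilon
\ge\int_0^{L-\eta}\#\{k:\varsigma_k\ge e^{-\lambda-\eta}\}\,d\lambda\\
&\ge\int_0^L\cN(\lambda)\,d\lambda-o\big(L(XL)^d\big).
\end{align*}
This is the lower bound in Eq.~\eqref{eq:bits}. The lower bounds hold for the
fermionic subclass and the upper bounds for the full class, so
Theorem~\ref{thm:main} is proved for both. \qed

\end{document}
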